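# The exact strong error of the Euler scheme for bounded measurable drift and additive noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every bounded Borel drift on $\mathbb R^d$ we determine the strong error of the Euler–Maruyama scheme with additive noise, in the worst case over the initial point, up to constant factors and a term of order $1/n$. The error is $n^{-1/2}\omega(n^{-1/2})$ in every $L^p$, where $\omega$ is the modulus of continuity of the drift in a Kato-type norm. We also determine the smallest error of any method that uses the same Brownian increments. It follows that a Besov-type condition is necessary and sufficient for strong order $(1+\alpha)/2$. We obtain sharp rates without $\varepsilon$-loss for measurable, Hölder, Besov and piecewise regular drifts, including order exactly $3/4$ for jumps across Lipschitz interfaces in every dimension.

## 1. Introduction

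Let $b:\mathbb R^d\to\mathbb R^d$ be Borel with $|b|\le M$, and let $W$ be a $d$-dimensional Brownian motion. The equation
$$X^x_t=x+\int_0^t b(X^x_s)\,ds+W_t,\qquad t\in[0,1],$$
has a unique strong solution [18, 21]. Put $h=1/n$, $t_k=kh$ and $\underline s=h\lfloor s/h\rfloor$. For bounded Borel $\beta$ define
$$Y^{x,\beta}_t=x+\int_0^t\beta(Y^{x,\beta}_{\underline s})\,ds+W_t .$$
The choice $\beta=b$ is the Euler–Maruyama scheme.

### 1.1 Previous results

Neuenkirch and Szölgyenyi [15] treated $d=1$ and drifts in $C_b^2+(W^{\alpha,2}\cap L^1\cap L^\infty)$. They proved $L^2$-order $\min\{3/4,(1+\alpha)/2\}-\varepsilon$ on the uniform grid and $(1+\alpha)/2-\varepsilon$ on a graded grid. The strongest other results I know are the following.

- **Measurable drift.** Dareiotis, Gerencsér and Lê [4] proved order $1/2-\varepsilon$. Order $1/2$ with a logarithmic loss is known for tamed schemes with integrable drift [11] and for Dini drift [19]. These three papers allow multiplicative noise.
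- **Hölder and Sobolev drift.** Order $(1+\alpha)/2-\varepsilon$ holds for $b\in C^\alpha$ [2]. It holds in $L^p$ for bounded $b\in\dot W^{\alpha,m}$ if $m\ge\max(2,d,p)$ [4]. For the related quadrature problem see [1].
- **Jumps.** For piecewise Lipschitz drifts on Lipschitz domains, [4] gives order $\frac12+\frac1{2\max(2,d,p)}-\varepsilon$ and leaves its sharpness for $d>1$ open. Transformed Milstein schemes reach $3/4$ for piecewise smooth drift in $d=1$ [13], and $3/4-\varepsilon$ for $C^5$ interfaces in higher dimension [16].
- **Lower bounds.** In $d=1$, lower bounds for all methods with fixed nodes are known for piecewise regular drifts (order $3/4$) [5, 14]. They are also known for specially constructed Hölder and Sobolev drifts (order $(1+\alpha)/2$, up to logarithms in the Sobolev case) [6, 7].

### 1.2 New results

Let $\gamma_t$ be the density of $W_t$, let $P_tf=\gamma_t*f$, and let $\delta_zf=f(\cdot+z)-f$. Define
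$$\|g\|_K^2=\sup_x\ \mathbb E\int_0^1|g(x+W_t)|^2dt,\qquad \omega(r)=\sup_{|z|\le r}\|\delta_zb\|_K ,$$
and the smoothed drift
$$b_h=(1-\tfrac h2\Delta)^{-1}b=\int_0^\infty e^{-s}P_{sh}b\,ds .$$
Fix $p\in[1,\infty)$ and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. We consider the errors
$$\mathcal E_{n,p}=\sup_x\Big\|\sup_{t\le1}|X^x_t-Y^{x,b}_t|\Big\|_p,\qquad 
\mathcal E^-_n=\sup_x\max_{k\le n}\mathbb E|X^x_{t_k}-Y^{x,b}_{t_k}|,$$
$$\widehat{\mathcal E}_{n,p}=\sup_x\Big\|\sup_{t\le1}|X^x_t-Y^{x,b_h}_t|\Big\|_p,\qquad 
e_n=\sup_x\inf_g\mathbb E|X^x_1-g(W_{t_1},\dots,W_{t_n})| .$$
The infimum is over all Borel $g$. Allowing arbitrary deterministic nodes gives
$$e_n^*(x)=\inf_{s_1,\dots,s_n\in[0,1]}\ \inf_g\ \mathbb E|X^x_1-g(W_{s_1},\dots,W_{s_n})| .$$

**Theorem 1 (the Euler error).** For every Borel $b$ with $|b|\le M$ and every $n$,
$$\mathcal E^-_n+h\ \asymp\ \mathcal E_{n,p}+h\ \asymp\ \sqrt h\,\omega(\sqrt h)+h,$$
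with constants depending only on $d,M,p$.

**Theorem 2 (the optimal error).** Under the same assumption, and with the same dependence of the constants,
$$e_n+h\ \asymp\ \widehat{\mathcal E}_{n,p}+h\ \asymp\ h\|\nabla b_h\|_K+h .$$
If $d=1$, then $e_n$ may be replaced by $\sup_xe^*_n(x)$. If moreover $b$ is periodic, or Lipschitz outside a bounded interval, then $e_n$ may be replaced by $e_n^*(x)$ for any fixed $x$. In this last case the constants also depend on $b$ and $x$.

The two errors can differ. For $b(y)=\sin\lambda y$ with $\lambda\sqrt h\ge\pi$, the right-hand sides are of size $\sqrt h$ and $\lambda^{-1}+h$. Nevertheless, for every fixed drift, the Euler scheme attains each order up to $1$ that any method on the same grid attains.

**Corollary 3 (characterisation of the order).** For $\alpha\in(0,1]$ the following are equivalent:
$$\mathcal E_{n,p}=O(n^{-(1+\alpha)/2}),\qquad e_n=O(n^{-(1+\alpha)/2}),\qquad \omega(r)=O(r^\alpha).$$
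If $\alpha<1$ and $\omega(r)\asymp r^\alpha$ as $r\to0$, then $\mathcal E_{n,p}\asymp e_n\asymp n^{-(1+\alpha)/2}$ as $n\to\infty$.

For $d=1$ and compactly supported $b$, the Euler error from any one fixed initial point is $O(n^{-(1+\alpha)/2})$ if and only if $\|\delta_zb\|_{L^2}=O(|z|^\alpha)$. For $\alpha<1$ this means $b\in B^\alpha_{2,\infty}$.

**Corollary 4 (sharp rates).** The following hold for all $d$ and all $p\in[1,\infty)$.

1. Always $\mathcal E_{n,p}\le Cn^{-1/2}$.
2. Let $\alpha\in(0,1)$, $m\in[2,\infty]$ and $M>0$. Consider all $b$ with $|b|\le M$ and $\|\delta_zb\|_{L^m}\le M|z|^\alpha$ for all $z$. As $n\to\infty$, the suprema of $\mathcal E_{n,p}$ and of $e_n$ over this class both have exact order
$$\begin{cases}n^{-(1+\alpha)/2},&m>d,\\ n^{-(1+\alpha)/2}(\log n)^{1/2},&m=d=2,\\ n^{-(1+\alpha)/2}(\log n)^{1/2-1/d},&m=d\ge3,\\ n^{-(1+\alpha m/d)/2},&m<d.\end{cases}$$
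3. Let $b=f_0+\sum_{i=1}^lf_i\mathbf 1_{O_i}$, where the $f_i$ are bounded and $\frac12$-Hölder and the $O_i$ are bounded Lipschitz domains or half-spaces. Then $\mathcal E_{n,p}=O(n^{-3/4})$. If the $f_i$ are constant and $b$ is not a.e. constant, then $\mathcal E_{n,p}\asymp e_n\asymp n^{-3/4}$ as $n\to\infty$.
4. For the drifts of [15], $\mathcal E_{n,p}=o(n^{-(1+\alpha)/2})$.

Part 3 answers the question in [4]: the $L^2$-order $(d+1)/(2d)$ is sharp for $d=2$ and is not sharp for $d\ge3$.

The upper bounds extend to independent random initial values by conditioning, and to other time horizons by scaling. For $d\ge2$ the lower bounds concern the uniform grid and the worst initial point. Adaptive methods, which can be faster [20], are not considered.

**Methods and credit.** The reduction to a weighted quadrature problem follows [15, 4] and uses Zvonkin's transformation [21] in the form of [8]. The use of the John–Nirenberg inequality comes from [3, 10], and the coupling of noise from [14]. The time-reversal identity is that of [9, 12]; it was applied to irregular drifts in [17].

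There are two new ingredients. An explicit corrector turns the Riemann-sum error into martingales plus the integral of a Laplacian, which time reversal estimates without loss (Lemmas 5 and 6). A local inverse estimate recovers the regularity of an arbitrary drift from Brownian-bridge variances (Lemma 10).

## 2. Preliminaries

In Sections 2–5, $T=Nh\le1$ with $N\ge1$ an integer. Constants $c,C>0$ depend only on $d$, $M$ and moment exponents, unless stated otherwise. **They do not depend on $T$ or $n$.** We write $B=B^x=x+W$. The ball with centre $y$ and radius $r$ is $D(y,r)$, and $\operatorname{avg}$ denotes a Lebesgue average. For a kernel $\psi$ put $\psi^h=h^{-d/2}\psi(\cdot/\sqrt h)$.

Define
$$\|g\|_{K(T)}^2=\sup_x\int_0^TP_t|g|^2(x)\,dt,\qquad\omega_T(f,r)=\sup_{|z|\le r}\|\delta_zf\|_{K(T)} .$$
The Markov property gives
$$\|g\|_{K(T)}\le\|g\|_K\le\lceil1/T\rceil^{1/2}\|g\|_{K(T)}.\tag{1}$$
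The norm is translation invariant. Hence convolution with a finite measure increases it by at most the total variation of the measure. For the same reason $\omega_T(f,\lambda r)\le(1+\lambda)\omega_T(f,r)$, and $\omega_T(f,r)\le r\|\nabla f\|_{K(T)}$ for $f\in C^1$. Consequently, if $\int\psi=0$ and $\int(1+|z|)|\psi(z)|\,dz<\infty$, then
$$\|\psi^h*f\|_{K(T)}\le C_\psi\,\omega_T(f,\sqrt h).\tag{2}$$

**Gaussian comparison.** For $0<s<t$ we have $|y|^2/t\le|y+z|^2/s+|z|^2/(t-s)$. Therefore
$$\gamma_s(y+z)\le(t/s)^{d/2}e^{|z|^2/(2(t-s))}\gamma_t(y).\tag{3}$$
Taking $z=0$ gives
$$h\sum_{k=1}^{N-1}\mathbb E|g(B_{t_k})|^2\le2^{d/2}\|g\|_{K(T)}^2 .\tag{4}$$
Apply (4) to $g=\delta_zf$, integrate against $\gamma_r(z)\,dz$, and average over $r\in(0,h)$. This gives
$$\mathbb E\int_h^T|f(B_s)-f(B_{\underline s})|^2ds\le C\,\omega_T(f,\sqrt h)^2.\tag{5}$$

**The resolvent.** Let $J=\int_0^\infty e^{-s}\gamma_s\,ds$. This kernel is smooth away from $0$, satisfies $(1-\frac12\Delta)J=\delta_0$ (the Dirac mass), and has $\int(1+|z|)|\nabla J|<\infty$. Thus $b_h=J^h*b\in C_b^1$, $|b_h|\le M$, and $b-b_h=-\frac h2\Delta b_h$ a.e. The resolvent identity $b_s=\frac tsb_t+(1-\frac ts)J^s*b_t$ gives
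$$\|\nabla b_s\|_K\le\|\nabla b_t\|_K\quad(t\le s),\qquad\|\nabla b_{s/2}\|_K\le3\|\nabla b_s\|_K.\tag{6}$$

**Girsanov's theorem.** Suppose $Y=x+W+\int_0^\cdot a_s\,ds$, with $a$ adapted and $|a|\le M$. Put $L=\exp(-\int_0^Ta\cdot dW-\frac12\int_0^T|a|^2ds)$. Under $L\cdot\mathbb P$, the process $Y$ has the law of $B^x$ on $[0,T]$. Also $\mathbb EL^q\le C_q$ for all real $q$. Hence, for any functional $F$ of the path on $[0,T]$,
$$\|F(Y)\|_p\le C\|F(B^x)\|_{2p}.\tag{7}$$

**Weights.** Write $\|g\|_{\rm ul}=\sup_y\|g\|_{L^{2d}(D(y,1))}$. For $t\le1$ we have $P_t|g|^2\le(P_t|g|^{2d})^{1/d}\le Ct^{-1/2}\|g\|_{\rm ul}^2$. Hence
$$\|g\|_{K(s)}\le Cs^{1/4}\|g\|_{\rm ul},\qquad 0<s\le1.\tag{8}$$
A *weight* is a bounded continuous scalar or matrix function $G$ whose weak gradient satisfies $\|\nabla G\|_{\rm ul}<\infty$. Set
$$H_G(y)=\sup_{z\ne y}\frac{|G(z)-G(y)|}{|z-y|},\qquad[G]_T=\|G\|_\infty+\|H_G\|_{K(T)}+T^{1/4}[G]_{C^{1/2}} .$$
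Then $|\nabla G|\le CH_G$ a.e., and
$$[G]_{C^{1/2}}+\|H_G\|_{\rm ul}\le C(\|G\|_\infty+\|\nabla G\|_{\rm ul}).\tag{9}$$
The Hölder bound is Morrey's embedding. For the second bound, Morrey's inequality with exponent $q=3d/2$ bounds the difference quotient by $C(\operatorname{avg}_{D(y,2|z-y|)}|\nabla G|^q)^{1/q}$. For $|z-y|\le1$, apply the Hardy–Littlewood maximal theorem in $L^{4/3}$. For $|z-y|>1$, the quotient is at most $2\|G\|_\infty$.

## 3. The quadrature estimate

In the next two lemmas we may assume that all functions are scalar, by working with components.

**Lemma 5.** Let $G$ be a weight, and let $v\in C_b^1$ have bounded distributional Laplacian. For all $x$ and $t\le T$,
$$\mathbb E\Big|\int_0^t(G\Delta v)(B^x_s)\,ds\Big|\le C[G]_T\big(\|\nabla v\|_{K(T)}+\|v\|_\infty\big).$$

*Proof.* Let $\hat B_s=B_{t-s}$. In its own filtration, $d\hat B_s=d\hat W_s-\frac{\hat B_s-x}{t-s}ds$ for a Brownian motion $\hat W$. Let $F$ be a smooth bounded vector field with bounded derivatives. The covariation of $F(B)$ and $B$ is the difference of the backward and forward integrals. Thus
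$$\int_0^t\operatorname{div}F(B_s)\,ds=-\int_0^tF(B_s)\cdot dW_s-\int_0^tF(\hat B_s)\cdot d\hat W_s+\int_0^tF(B_s)\cdot\frac{W_s}s\,ds .$$
It follows that
$$\mathbb E\Big|\int_0^t\operatorname{div}F(B_s)\,ds\Big|\le2\|F\|_{K(T)}+\mathbb E\int_0^t|F(B_s)|\frac{|W_s|}s\,ds.\tag{10}$$
By mollification, (10) holds for bounded continuous $F$ with $\|\operatorname{div}F\|_{\rm ul}<\infty$.

Take $F=(G-G(x))\nabla v$, so that
$$G\Delta v=\operatorname{div}F-\nabla G\cdot\nabla v+G(x)\Delta v .$$
We have $\|F\|_{K(T)}\le2\|G\|_\infty\|\nabla v\|_{K(T)}$. By Cauchy–Schwarz, the last term of (10) is at most
$$[G]_{C^{1/2}}\|\nabla v\|_{K(T)}\Big(\int_0^T s^{-2}\,\mathbb E|W_s|^3ds\Big)^{1/2}\le CT^{1/4}[G]_{C^{1/2}}\|\nabla v\|_{K(T)} .$$
The term $\nabla G\cdot\nabla v$ contributes at most $C\|H_G\|_{K(T)}\|\nabla v\|_{K(T)}$. Finally, Itô's formula, which applies to $v$ by mollification, gives
$$\int_0^t\Delta v(B_s)\,ds=2v(B_t)-2v(x)-2\int_0^t\nabla v(B_s)\cdot dW_s .$$
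This has $L^1$-norm at most $4\|v\|_\infty+2\|\nabla v\|_{K(T)}$. ∎

**Lemma 6.** Let $G$ be a weight and let $f$ be bounded and Borel. For all $x$ and $j\le N$,
$$\mathbb E\Big|\int_0^{t_j}G(B_s)\big(f(B_s)-f(B_{\underline s})\big)ds\Big|\le C[G]_T\big(\sqrt h\,\omega_T(f,\sqrt h)+h\|f\|_\infty\big).$$

*Proof.* We may assume $j\ge3$. Write $w=\omega_T(f,\sqrt h)+\sqrt h\|f\|_\infty$.

*The corrector.* Define a kernel $\psi$ by its Fourier transform
$$\hat\psi(\theta)=e^{-a}\Big(\frac1{1-e^{-a}}-\frac1a\Big),\qquad a=|\theta|^2/2 .$$
The singularity at $a=0$ is removable, so $\psi$ is a Schwartz function. Put $v=\psi^h*f$ and $\phi=\frac h2\Delta v$. Since $(e^{-a}-1)\hat\psi=e^{-a}\big(\frac{1-e^{-a}}a-1\big)$,
$$\int_0^hP_r\phi\,dr=h(P_hv-v)=P_h\int_0^h(P_rf-f)\,dr.\tag{11}$$
This holds at every point, because each side is the convolution of $f$ with the same integrable kernel. By (2), applied to $\nabla\psi$ and $\Delta\psi$,
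$$\|\phi\|_{K(T)}+\sqrt h\|\nabla v\|_{K(T)}\le Cw.\tag{12}$$
Also $\|\phi\|_\infty+\|v\|_\infty\le C\|f\|_\infty$.

*The martingale part.* For $2\le k\le j-1$ put
$$\xi_k=\int_{t_k}^{t_{k+1}}\big(f(B_s)-f(B_{t_k})\big)ds,\qquad\xi_k'=\int_{t_{k-1}}^{t_k}\phi(B_s)\,ds,\qquad G_k=G(B_{t_{k-1}}).$$
The variable $G_k(\xi_k-\xi_k')$ is $\mathcal F_{t_{k+1}}$-measurable. By (11), it has conditional mean zero given $\mathcal F_{t_{k-1}}$. The terms with even $k$ are therefore orthogonal, and so are those with odd $k$. By (5) and (12),
$$\Big\|\sum_kG_k(\xi_k-\xi'_k)\Big\|_2^2\le C\|G\|_\infty^2\sum_k\mathbb E(|\xi_k|^2+|\xi_k'|^2)\le C\|G\|_\infty^2hw^2 .$$

*Freezing the weight.* We have $|G(B_s)-G_k|\le H_G(B_{t_{k-1}})|B_s-B_{t_{k-1}}|$. Independence of increments and (4) give
$$\sum_k\mathbb E\int_{t_{k-1}}^{t_{k+1}}|G(B_s)-G_k|^2ds\le Ch\|H_G\|_{K(T)}^2 .$$
Combine this with (5), (12) and Cauchy–Schwarz. Bound the integrals over the omitted initial cells by $Ch\|G\|_\infty\|f\|_\infty$. We obtain
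$$\Big\|\int_0^{t_j}G(B_s)\big(f(B_s)-f(B_{\underline s})\big)ds-\sum_kG_k\xi_k\Big\|_1+\Big\|\int_0^{t_{j-1}}(G\phi)(B_s)\,ds-\sum_kG_k\xi_k'\Big\|_1\le C[G]_T\sqrt h\,w .$$

Finally, Lemma 5 and (12) give
$$\Big\|\int_0^{t_{j-1}}(G\phi)(B_s)\,ds\Big\|_1\le Ch[G]_T(\|\nabla v\|_{K(T)}+\|v\|_\infty)\le C[G]_T\sqrt h\,w .$$
The triangle inequality finishes the proof. ∎

For $\beta\in\{b,b_h\}$ and a path $y$, define
$$Q^{\beta,G}_t(y)=\int_0^tG(y_s)\big(b(y_s)-\beta(y_{\underline s})\big)ds .$$
We omit $G$ when it is the identity matrix. The error scales of the two schemes are
$$\sigma_T(b)=\sqrt h\,\omega_T(b,\sqrt h)+h,\qquad\sigma_T(b_h)=h\|\nabla b_h\|_{K(T)}+h .$$

**Proposition 7.** For $\beta\in\{b,b_h\}$, every weight $G$, and all $x$ and $p$,
$$\Big\|\sup_{t\le T}|Q_t^{\beta,G}(B^x)|\Big\|_p+\Big\|\sup_{t\le T}|Q_t^{\beta,G}(Y^{x,\beta})|\Big\|_p\le C_p[G]_T\,\sigma_T(\beta).$$

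*Proof.* Put $\rho=C[G]_T\sigma_T(\beta)$ with $C$ large. We claim that $\mathbb E|Q^{\beta,G}_{t_j}(B^x)|\le\rho$ for all $x$ and $j\le N$. For $\beta=b$ this is Lemma 6. For $\beta=b_h$, write
$$b(B_s)-b_h(B_{\underline s})=-\tfrac h2\Delta b_h(B_s)+\big(b_h(B_s)-b_h(B_{\underline s})\big),$$
and apply Lemmas 5 and 6, using $\omega_T(b_h,\sqrt h)\le\sqrt h\|\nabla b_h\|_{K(T)}$.

The rest is the John–Nirenberg argument. Let $A_k=Q^{\beta,G}_{t_k}(B)$. The variation of $Q^{\beta,G}(B)$ over one cell is at most $\rho$. By the Markov property, $\mathbb E[|A_N-A_k|\mid\mathcal F_{t_k}]\le\rho$, and the same then holds at grid-valued stopping times.

Let $\tau_i$ be the first $k\le N$ with $|A_k|\ge5i\rho$, and $\tau_i=\infty$ if there is none. Then
$$4\rho\,\mathbb P(\tau_{i+1}\le N)\le\mathbb E\big[|A_{\tau_{i+1}\wedge N}-A_{\tau_i}|;\ \tau_i\le N\big]\le2\rho\,\mathbb P(\tau_i\le N).$$
Thus $\mathbb P(\max_k|A_k|\ge5i\rho)\le2^{-i}$, which proves the bound for $B^x$. The bound for $Y^{x,\beta}$ follows from (7). ∎

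## 4. Stability and the upper bounds

**Proposition 8.** Let $\beta\in\{b,b_h\}$, $X=X^x$, $Y=Y^{x,\beta}$ and $\sigma=\sigma_T(\beta)$. Then:

- (a) $\big\|\sup_{t\le T}|X_t-Y_t|\big\|_p\le C_p\sigma$.
- (b) $\mathbb E|X_T-Y_T-Q^\beta_T(Y)|\le CT^{1/4}\sigma$.
- (c) $\mathbb E|X^x_t-X^y_t|\ge c|x-y|$ for all $x,y$ and $t\le1$.

Part (a) with $T=1$ gives all the upper bounds in Theorems 1 and 2, since $Y_1$ is a function of $W_{t_1},\dots,W_{t_n}$.

*Proof.* *The transformation.* Let $\lambda=\lambda_0T^{-1/2}$. The operator $(\lambda-\frac12\Delta)^{-1}$ maps a bounded $g$ to a $C^1$ function bounded by $\lambda^{-1}\|g\|_\infty$, with gradient bounded by $C\lambda^{-1/2}\|g\|_\infty$. For $\lambda_0=\lambda_0(d,M)\ge1$ large, the contraction principle in $C_b^1$ therefore gives a solution of
$$\lambda u-\tfrac12\Delta u=b+(\nabla u)b$$
with $\|\nabla u\|_\infty\le\frac12T^{1/4}$ and $\lambda\|u\|_\infty\le2M$.

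In particular $\|\Delta u\|_\infty\le C$. The interior Calderón–Zygmund estimate gives $\|\nabla^2u\|_{\rm ul}\le C$. So $G=\nabla u$ is a weight, and (8) and (9) give
$$\|H_G\|_{\rm ul}\le C,\qquad[G]_T\le CT^{1/4}.\tag{13}$$

Put $Z=X+u(X)-Y-u(Y)$, so that $\frac12|X-Y|\le|Z|\le\frac32|X-Y|$. Itô's formula gives $Z=U+R$, where
$$R_t=Q_t^{\beta,\mathrm{Id}+G}(Y),\qquad U_t=\int_0^t\lambda\big(u(X_s)-u(Y_s)\big)ds+\int_0^t\big(G(X_s)-G(Y_s)\big)dW_s .$$
Both integrands of $U$ are bounded by $\Gamma_s|Z_s|$, where $\Gamma_s=C(T^{-1/4}+H_G(Y_s))\ge1$.

By (8), (13) and the Markov property (Khasminskii's argument), for all $s\le1$, all integers $i\ge1$ and all starting points,
$$\mathbb E\Big(\int_0^sH_G(B_r)^2dr\Big)^i\le i!\,(C\sqrt s)^i .$$
Splitting $[0,T]$ into short intervals gives exponential moments of every order. With (7) we obtain, for all $q\ge1$,
$$\Big\|\int_0^T\Gamma_s^2ds\Big\|_q\le C_q\sqrt T,\qquad\mathbb E\exp\Big(q\int_0^T\Gamma_s^2ds\Big)\le C_q.\tag{14}$$

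*Proof of (a).* Let $q=4p$, and let a star denote the running supremum of the modulus. By Itô's formula and Young's inequality, the drift of $|U|^q$ is at most $C_q\Gamma^2(|U|^q+|R|^q)$. Put $A_t=C_q\int_0^t\Gamma_s^2ds$. Since $\int_0^te^{-A}dA\le1$,
$$e^{-A_t}|U_t|^q\le(R_t^*)^q+\text{(a local martingale starting at }0).$$
Stopping and Fatou's lemma give, for $\ell>0$,
$$\mathbb P\Big(\sup_{t\le T}e^{-A_t/q}|U_t|\ge\ell\Big)\le\ell^{-q}\,\mathbb E(R_T^*)^q .$$
So this supremum has $L^{2p}$-norm at most $C\|R_T^*\|_{4p}$. By Cauchy–Schwarz and (14), $\|U_T^*\|_p\le C\|R^*_T\|_{4p}$. Proposition 7 gives $\|R_T^*\|_{4p}\le C\sigma$, and (a) follows.

*Proof of (b).* We have
$$X_T-Y_T-Q_T^\beta(Y)=U_T+Q_T^{\beta,G}(Y)-\big(u(X_T)-u(Y_T)\big).$$
The Burkholder–Davis–Gundy inequality, (14) and (a) give
$$\mathbb E|U_T|\le C\,\mathbb E\Big[Z_T^*\Big(\int_0^T\Gamma_s^2ds\Big)^{1/2}\Big]\le CT^{1/4}\sigma .$$
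The second term obeys the same bound by Proposition 7 and (13). The third does so by (a) and $\|\nabla u\|_\infty\le T^{1/4}$.

*Proof of (c).* Take $T=1$ and replace $Y$ by $X^y$ in the definitions of $Z$ and $\Gamma$. The term $R$ is now absent, so the drift and diffusion coefficients of $Z$ are bounded by $\Gamma|Z|$. Estimate (14) still holds.

For $\epsilon>0$, the process $\log(\epsilon+|Z|^2)$ has drift at least $-C\Gamma^2$ and diffusion coefficient at most $2\Gamma$ in norm. Hence $\mathbb E\log(\epsilon+|Z_t|^2)\ge\log|Z_0|^2-C$. Jensen's inequality and $\epsilon\to0$ give $\mathbb E|Z_t|\ge c|Z_0|$. ∎

## 5. The lower bounds

### 5.1 Recovering regularity from variances

**Lemma 9.** Let $g$ be bounded, and suppose that $\operatorname{avg}_{D(y,\sqrt h)}|g|^2\le\Theta(y)$ for all $y$. Then
$$\|g\|_{K(T)}^2\le Ch\sup_x\sum_{\substack{4\le k\le N-2\\k\text{ even}}}P_{t_k}\Theta(x)+5h\|g\|_\infty^2 .$$

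*Proof.* Let $k\ge4$, $s\in[t_{k-3},t_{k-1}]$ and $|z|\le\sqrt h$. By (3), $P_s|g|^2\le CP_{t_k}|g(\cdot+z)|^2$. Averaging over $z$ gives $P_s|g|^2\le CP_{t_k}\Theta$. For the indicated even $k$, these time intervals cover $[0,T]$ except for a set of length at most $5h$. ∎

Using the Brownian bridge, define
$$\Psi(y,z)=\mathbb E\Big[\int_0^hb(B^y_s)\,ds\ \Big|\ B_h^y=z\Big],\qquad V(y)=\mathbb E\Big|\int_0^hb(B^y_s)\,ds-\Psi(y,B^y_h)\Big|^2 .$$

**Lemma 10.** We have

- (a) $\sigma_T(b_h)^2\le C\sup_x\sum_{k=1}^{N-1}P_{t_k}V(x)+Ch^2$;
- (b) $\sigma_T(b)\le C\sup_x\|Q^b_T(B^x)\|_2+Ch$.

*Proof of (a).* Let $\psi\in W^{1,1}$ be supported in $D(0,1)$, with $\Delta\psi$ a finite measure. We claim that
$$\operatorname{avg}_{D(y,\sqrt h)}\big|\sqrt h\,\nabla(\psi^h*b)\big|^2\le C_\psi h^{-2}V(y)\qquad\text{for all }y.\tag{15}$$
By Brownian scaling it suffices to take $h=1$. Fix $y$ and put
$$w(t,\cdot)=\int_0^{1-t}P_sb\,ds-P_{1-t}\big[\Psi(y,\cdot)\big].$$
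Then $\partial_tw+\frac12\Delta w=-b$ in distributions. Itô's formula and isometry give
$$\int_0^1\mathbb E|\nabla w(t,B_t^y)|^2dt\le V(y).$$
Indeed, for smooth data the left side equals the variance of $\int_0^1b(B^y_s)ds-\Psi(y,B_1^y)$. For Borel data, mollify $b$ and $\Psi(y,\cdot)$ and use Fatou's lemma.

Choose $\chi\in C_c^\infty(\frac14,\frac34)$ with $\int\chi=1$, and set $w_0=\int\chi'w\,dt$ and $w_1=\int\chi w\,dt$. The equation for $w$ gives
$$b=w_0-\tfrac12\Delta w_1 .$$
Since $\gamma_t\ge c$ on $D(0,2)$ for $t\in[\frac14,\frac34]$,
$$\int_{D(y,2)}\big(|\nabla w_0|^2+|\nabla w_1|^2\big)\le CV(y).$$
Now $\nabla(\psi*b)=\psi*\nabla w_0-\frac12(\Delta\psi)*\nabla w_1$, and Young's inequality proves (15).

Next take $\zeta\in C_c^\infty(D(0,1))$ equal to $1$ near $0$, and put $J_0=\zeta J$. Then $(1-\frac12\Delta)J_0=\delta_0-J_1$ with $J_1\in C_c^\infty(D(0,1))$. So (15) applies to both $J_0$ and $J_1$. Convolving with $J$ gives $J=J_0+J*J_1$. Since $J$ is a probability density,
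$$\|\nabla b_h\|_{K(T)}\le\|\nabla(J_0^h*b)\|_{K(T)}+\|\nabla(J_1^h*b)\|_{K(T)} .$$
The functions $\sqrt h\,\nabla(J_i^h*b)$ are bounded by $C$. Apply Lemma 9 to them with $\Theta=Ch^{-2}V$, and multiply by $h$. This proves (a).

*Proof of (b).* Let $\rho=\sup_x\|Q_T^b(B^x)\|_2+h$. Given the grid values of $B$, the bridges over the cells are independent. So the expected conditional variance of $Q^b_T(B^x)$ is $\sum_{k=0}^{N-1}P_{t_k}V(x)$. Part (a) therefore gives $\sigma_T(b_h)\le C\rho$.

Put $f=b-b_h$ and
$$S=h\sum_{k=0}^{N-1}f(B_{t_k})=Q_T^{b_h}(B)-Q_T^b(B).$$
By Proposition 7, $\|S\|_2\le C\rho$ for every $x$. Given the $B_{t_k}$ with even $k\le N$, those with odd $k\le N-1$ are independent. Hence
$$h^2\sum_{\substack{0\le k\le N-2\\k\text{ even}}}P_{t_k}\Theta(x)\le\|S\|_2^2,\qquad\Theta(y)=\tfrac12\mathbb E|f(y+W_h)-f(y+W_h')|^2,$$
where $W_h'$ is a conditionally independent copy of $W_h$ given $W_{2h}$.

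The Gaussian pair $(W_h,W_h')$ has correlation $\frac12$ in each coordinate. Its density is thus at least $ch^{-d}$ on $D(0,2\sqrt h)^2$. It follows that $C\Theta(y)$ bounds the mean square oscillation of $f$ on $D(y,2\sqrt h)$. In particular,
$$\operatorname{avg}_{D(y,\sqrt h)}|\delta_zf|^2\le C\Theta(y)\qquad\text{for }|z|\le\sqrt h .$$
Lemma 9 gives $\sqrt h\,\omega_T(f,\sqrt h)\le C\rho$. Also $\sqrt h\,\omega_T(b_h,\sqrt h)\le\sigma_T(b_h)\le C\rho$. Adding these two bounds proves (b). ∎

### 5.2 Transfer to the equation

For $I\subset\{0,\dots,N-1\}$, construct $\tilde W$ from $W$ by replacing the Brownian bridges over the cells $[t_k,t_{k+1}]$, $k\in I$, with independent copies. Then $\tilde W$ is a Brownian motion that equals $W$ outside the interiors of these cells. A tilde marks processes driven by $\tilde W$.

**Lemma 11.** For each $c_0>0$ there are $T_0\in(0,\frac12]$ and $c_1>0$, depending only on $c_0,d,M$, such that the following hold for all $T\le T_0$, all $x$ and all $I$.

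- (a) If $\|Q_T^b(B^x)\|_2^2\ge c_0\sigma_T(b)^2$, then $\mathbb E|X_T^x-Y_T^{x,b}|\ge c_1\sigma_T(b)$.
- (b) If $\sum_{k\in I}P_{t_k}V(x)\ge c_0\sigma_T(b_h)^2$, then $\mathbb E|X_T^x-\tilde X_T^x|\ge c_1\sigma_T(b_h)$.

*Proof.* Take $\beta=b$ in (a) and $\beta=b_h$ in (b). Let $Y=Y^{x,\beta}$ and $\sigma=\sigma_T(\beta)$, and let $L$ be the Girsanov density for $Y$. Put $\Xi=Q_T^\beta(Y)$ in (a), and $\Xi=Q_T^\beta(Y)-Q_T^\beta(\tilde Y)$ in (b).

In both cases $\mathbb E[L|\Xi|^2]\ge c_0\sigma^2$. In (a) this is the hypothesis. In (b), the processes $Y$ and $\tilde Y$ agree on the grid, and $L$ is a function of the grid values. Given those values, $Y$ and $\tilde Y$ on the cells in $I$ are independent Brownian bridges. Hence $\mathbb E[L|\Xi|^2]=2\sum_{k\in I}P_{t_k}V(x)$.

By Hölder's inequality and Proposition 7,
$$c_0\sigma^2\le\|\Xi\|_1^{1/2}\,\|L\|_4\,\|\Xi\|_6^{3/2}\le C\|\Xi\|_1^{1/2}\sigma^{3/2}.$$
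Thus $\|\Xi\|_1\ge c\,c_0^2\sigma$. By Proposition 8(b), $\Xi$ is within $CT^{1/4}\sigma$ in $L^1$ of $X_T-Y_T$ in case (a), and of $X_T-\tilde X_T$ in case (b). Choosing $T_0$ small finishes the proof. ∎

**Lower bounds on the uniform grid.** By Lemma 10, there are $C_0,c_0$, independent of $T$ and $n$, with the following property for each $\beta\in\{b,b_h\}$. Either $\sigma_T(\beta)\le C_0h$, or the corresponding hypothesis of Lemma 11 holds for some $x$, with $I=\{0,\dots,N-1\}$. Let $T_0$ correspond to this $c_0$.

If $h>T_0/2$, then $\sigma_1(\beta)\le C\sqrt h\le Ch$ and there is nothing to prove. Otherwise choose a grid point $T\in[T_0/2,T_0]$. By (1), $\sigma_1(\beta)\le C\sigma_T(\beta)$. Lemma 11(a) now gives
$$\sigma_1(b)\le C(\mathcal E_n^-+h).$$
This completes the proof of Theorem 1.

For Theorem 2, note that $W$ and $\tilde W$ have the same law and the same grid values. After time $T$ they have the same increments, which are independent of $(X_T,\tilde X_T)$. The triangle inequality and Proposition 8(c) give, for every $g$,
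$$2\,\mathbb E|X_1^x-g(W_{t_1},\dots,W_{t_n})|\ge\mathbb E|X_1^x-\tilde X_1^x|\ge c\,\mathbb E|X_T^x-\tilde X_T^x|.\tag{16}$$
Lemma 11(b) yields $\sigma_1(b_h)\le C(e_n+h)$. This proves the first assertion of Theorem 2.

### 5.3 Arbitrary nodes and fixed initial points for $d=1$

Write $\sigma=\sigma_T(b_h)$ and $F=P_{T/4}V$. In dimension one, (3) gives $\gamma_{t_k}\le(N/k)^{1/2}\gamma_T$. Hence $\sum_{k=1}^{N-1}P_{t_k}V\le2N\sup F$, and Lemma 10(a) gives
$$\sigma^2\le CN\sup F+Ch^2.\tag{17}$$
So either $\sigma\le Ch$, or there is $y_0$ with $NF(y_0)\ge c\sigma^2$.

In the second case, (3) gives $P_tV(y)\ge cF(y_0)$ for $|y-y_0|\le\sqrt T$ and $t\in[T/2,T]$. The hypothesis of Lemma 11(b) then holds at all these $y$, for every $I\subset[N/2,N-1]$ with $|I|\ge N/4$. The constant $c_0$ depends only on $M$. Let $T_0$ correspond to it, and fix an integer $\Lambda\ge8/T_0$.

Given nodes $s_1,\dots,s_n$, apply the above with step $h'=h/\Lambda$, $N=8n$ and $T=8/\Lambda$. From here on $T$ is a constant depending only on $M$. By (1) and (6), the resulting $\sigma$ satisfies
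$$\sigma\ge c\,(h\|\nabla b_h\|_K+h).$$
We may therefore assume that we are in the second case.

At least $3n$ of the cells $[\frac12+kh',\frac12+(k+1)h']$, $4n\le k<8n$, have no node in their interior. Resample the bridges over these cells. Argue as in (16), and apply Lemma 11(b) conditionally on $X^x_{1/2}$. This gives
$$\mathbb E|X_1^x-g(W_{s_1},\dots,W_{s_n})|\ge c\,\sigma\,\mathbb P\big(|X^x_{1/2}-y_0|\le\sqrt T\big).$$
By Girsanov's theorem and Cauchy–Schwarz, the probability is at least $c\,\mathbb P(|B^x_{1/2}-y_0|\le\sqrt T)^2$. The point $y_0$ does not depend on the nodes. Taking $x=y_0$ proves the assertion about $\sup_xe_n^*(x)$.

For fixed $x$, it suffices to choose $y_0$ in a bounded set independent of $n$. If $b$ is periodic, then so is $F$, and this is immediate.

If $b$ is Lipschitz outside a bounded interval, choose $R$ such that $|b(y+z)-b(y)|\le C_b|z|$ for all $|y|\ge R$ and all $z$. Then $V(y)\le C_b(h')^3$ for $|y|\ge R$. The function $P_{T/4}(V\mathbf 1_{[-R,R]})$ attains its maximum in $[-R,R]$. So (17) improves to
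$$\sigma^2\le CN\max_{[-R,R]}F+C_b(h')^2,$$
where the first constant still depends only on $M$. Either $\sigma\le C_bh$, or $y_0$ can be chosen in $[-R,R]$. This completes the proof of Theorem 2. ∎

## 6. Proofs of the corollaries

Constants may now depend on the data of the statement being proved.

### Proof of Corollary 3

Put $\eta(s)=\sqrt s\|\nabla b_s\|_K$. Theorem 2 says that $e_n+h\asymp\sqrt h\,\eta(h)+h$. By (2), $\eta(s)\le C\omega(\sqrt s)$.

For a converse inequality, use the resolvent identity in the form
$$b_{s/2}-b_s=-\frac s4\sum_i\partial_i(J^{s/2})*\partial_ib_s .$$
It gives $\|b_{s/2}-b_s\|_K\le C\eta(s)$. We have $b_s\to b$ in $L^1_{\rm loc}$ as $s\to0$, and $\omega(\sqrt h)\le2\|b-b_h\|_K+\eta(h)$. Telescoping and Fatou's lemma give
$$\omega(\sqrt h)\le C\sum_{j\ge0}\eta(2^{-j}h).\tag{18}$$

If $\omega(r)=O(r^\alpha)$, then $\mathcal E_{n,p}=O(n^{-(1+\alpha)/2})$ by Theorem 1. This implies the same bound for $e_n\le\mathcal E_{n,p}$. That bound in turn gives $\eta(1/n)=O(n^{-\alpha/2})$ by Theorem 2, and then $\omega(r)=O(r^\alpha)$ by (18) and monotonicity of $\omega$.

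By (6) and (18), for each integer $l\ge1$,
$$\omega(\sqrt h)\le C_l\,\eta(h)+C\sum_{j\ge l}\omega(2^{-j/2}\sqrt h).\tag{19}$$
If $\omega(r)\asymp r^\alpha$, the sum is absorbed by the left side for a large fixed $l$. Thus $\eta(h)\asymp h^{\alpha/2}$. For $\alpha<1$ the terms $h$ in both theorems are then negligible, which gives the two-sided assertion.

Finally, let $d=1$. The norms $\|\cdot\|_K$ and $\|\cdot\|_{L^2}$ are equivalent on functions supported in a fixed bounded interval. The last assertion follows from the same cycle of implications, with $e_n^*(x)$ in place of $e_n$. ∎

### Proof of Corollary 4

**Part 1** follows from Theorem 1 and $\omega\le2M$.

**Part 2, upper bounds.** Let $r=\sqrt h$ be small, $\epsilon=r^\alpha$, and $g=\delta_zb$ with $|z|\le r$. Hölder's inequality gives $P_t|g|^2\le C\min(1,\epsilon^2t^{-d/m})$. Integrating in $t$ bounds $\|g\|_K^2$ by a constant times
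$$\epsilon^2\quad(m>d),\qquad\epsilon^2\log(1/\epsilon)\quad(m=d),\qquad\epsilon^{2m/d}\quad(m<d).$$
For $m=d\ge3$ we refine this. We have $\int_0^1\gamma_t(y)\,dt\le C|y|^{2-d}e^{-|y|^2/4}$. On $|y|\le\epsilon$ use the boundedness of $g$. On $|y|>\epsilon$ use Hölder's inequality with exponents $d/(d-2)$ and $d/2$. This gives $\|g\|_K^2\le C\epsilon^2(\log(1/\epsilon))^{1-2/d}$. Theorem 1 yields the four upper bounds.

**Part 2, lower bounds.** Define
$$a_0(y)=\begin{cases}\epsilon\,\mathbf 1_{D(0,1)}(y),&m>d,\\ \mathbf 1_{D(0,\epsilon^{m/d})}(y),&m<d\ \text{ or }\ m=d=2,\\ \min(1,\rho/|y|)\,\mathbf 1_{D(0,1)}(y),\quad\rho=\epsilon(\log(1/\epsilon))^{-1/d},&m=d\ge3.\end{cases}$$
In each case $\|a_0\|_{L^m}\le C\epsilon$. On $D(0,1)$, the kernel $\int_0^1\gamma_t(y)\,dt$ is bounded below by $c$, by $c\log(2/|y|)$, or by $c|y|^{2-d}$, for $d=1$, $d=2$ and $d\ge3$ respectively. Integrating $a_0^2$ against it shows that $\|a_0\|_K^2$ is at least a constant times the bound just obtained for $\|g\|_K^2$.

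For small $r$, the function $a_0$ is radially nonincreasing and constant on $D(0,r)$. Hence $a=P_ha_0$ satisfies $a\ge ca_0$. One of the functions $a(y)\sin(\pi y_1/r)$ and $a(y)\cos(\pi y_1/r)$ has $K$-norm at least $\frac12\|a\|_K$. Call it $f$.

We have $\|f\|_{L^m}+r\|\nabla f\|_{L^m}\le Cr^\alpha$, so
$$\|\delta_zf\|_{L^m}\le Cr^\alpha\min(1,|z|/r)\le C|z|^\alpha .$$
Thus $b=(cf,0,\dots,0)$ belongs to the class for a small constant $c$. For $z=(r,0,\dots,0)$ we have $|\delta_zf|\ge|f|$, because $a\ge0$ and the trigonometric factor changes sign. So $\omega(r)\ge c\|a_0\|_K$.

Moreover $\|\nabla f\|_K\le C\|a_0\|_K/r$, so $\omega(s)\le C(s/r)\|a_0\|_K$. Inequality (19) with a large fixed $l$ gives $\eta(h)\ge c\|a_0\|_K$. Since $\alpha<1$, we have $h=o(\sqrt h\|a_0\|_K)$. Theorem 2 gives the lower bound for $e_n$, and hence for $\mathcal E_{n,p}$.

**Part 3.** Let $\Sigma_r$ be the closed $r$-neighbourhood of $\bigcup_i\partial O_i$. For $|z|\le r\le1$ we have $|\delta_zb|^2\le Cr+C\mathbf 1_{\Sigma_r}$. The boundaries are covered by finitely many Lipschitz graphs, so $|\Sigma_r\cap D(y,R)|\le CrR^{d-1}$ for all $y$ and $R\le1$. Summing over cubes of side $\sqrt t$ gives $P_t\mathbf 1_{\Sigma_r}\le Crt^{-1/2}$. Hence $\omega(r)^2\le Cr$, and Theorem 1 gives order $3/4$.

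If $b$ takes finitely many values, then $|\delta_zb|^2\asymp|\delta_zb|$. Splitting a shift into $l$ equal steps gives $\omega(1)^2\le Cl\,\omega(1/l)^2$. If $b$ is not a.e. constant, then $\omega(1)>0$. So $\omega(r)\asymp\sqrt r$, and Corollary 3 applies.

**Part 4.** The $C_b^2$ part of the drift contributes $O(r)$ to $\omega(r)$. For $f\in W^{\alpha,2}(\mathbb R)$ and $z>0$, square the inequality $\|\delta_zf\|_{L^2}\le\|\delta_yf\|_{L^2}+\|\delta_{z-y}f\|_{L^2}$ and average over $y\in(0,z)$. This gives
$$\|\delta_zf\|_{L^2}^2\le4z^{2\alpha}\int_0^z\frac{\|\delta_yf\|_{L^2}^2}{y^{1+2\alpha}}\,dy=o(z^{2\alpha}).$$
In dimension one $\|\cdot\|_K\le C\|\cdot\|_{L^2}$. Hence $\omega(r)=o(r^\alpha)$, and Theorem 1 applies. ∎
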